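\documentclass{article}

\title{On homology polytopes simple in edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts} \usepackage{amssymb}
\def\K{\mathbb{K}} \def\F{\mathbb{F}} \def\d{\partial} \def\Vol{{\rm Vol}}
\def\St{{\rm St}} \def\Box{\square} \def\leq{\leqslant} \def\geq{\geqslant}
\def\proof{{\sc Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

{\small We consider combinatorial analogs of polytopes simple in edges, with
no convexity assumption. When the nonsimple vertices are scattered (a facet
may carry as many as $d-2$ of them), we prove a Lefschetz theorem in
characteristic two. It yields Stanley's conjecture in all degrees, nonlinear
inequalities included, and characterizes the generalized $h$-vectors in this
class.}

\section*{Introduction}

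A {\em homology $d$-polytope} $\Delta$ is a Gorenstein$^*$ lattice of rank
$d+1$ over $\F_2$. In other words, it is a finite graded lattice in which the
order complex of every open interval $(F,F')$ has the $\F_2$-homology of a
sphere of dimension ${\rm rk}\,F'-{\rm rk}\,F-2$. Elements of rank $j+1$ are
called {\em $j$-faces}, and the largest element is again denoted by $\Delta$.
Face lattices of convex polytopes are examples. So are those of all regular
cell decompositions of spheres in which two closed cells are disjoint or meet
in a closed cell.

A nonempty face $F$ is {\em simple} if the interval $[F,\Delta]$ is a Boolean
lattice. We call $\Delta$ {\em simple}, or {\em simple in edges}, if all its
vertices, respectively all its edges, are simple.

The {\em $h$-vector} and Stanley's {\em generalized $h$-vector} are given by
sums over nonempty faces:
$$\sum h_kt^k=\sum_F(t-1)^{\dim F},\qquad
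\sum Gh_kt^k=\sum_F(t-1)^{\dim F}G_{[F,\Delta]}(t).$$
Here $G_\Lambda(t)=\sum_{k\leq(\dim\Lambda)/2}Gg_k(\Lambda)t^k$ with
$Gg_k=Gh_k-Gh_{k-1}$, and the recursion starts from $G=1$ for the one-element
lattice. One has $G=1$ for all Boolean lattices, and $Gh_k=Gh_{d-k}$
\cite{St2}. Stanley conjectured \cite[Conjecture 4.2]{St2} that for every
Gorenstein$^*$ lattice
$$Gg_0,\ Gg_1,\ \dots,\ Gg_{\lfloor d/2\rfloor}$$
is an {\em $M$-sequence}, that is, the Hilbert function of a commutative graded
algebra generated over a field by elements of degree one. In particular, these
numbers should be nonnegative.

Timorin \cite{Tim} obtained the nonnegativity for convex polytopes simple in
edges with {\em infrequent singularities}, which means at most one nonsimple
vertex per facet. Karu \cite{Karu} then obtained it for all convex polytopes.
Both proofs rest on the Hodge--Riemann relations and hence on convexity. For
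simple $\Delta$ the conjecture is the $g$-theorem. It is due to Stanley
\cite{St1} in the convex case, and to Adiprasito, Papadakis and Petrotou
\cite{Ad,PP,APP} in general. Much less is known when $\Delta$ is neither convex
nor simple. The case of one nonsimple vertex amounts to a Lefschetz theorem for
a ball with induced boundary and should be regarded as known, cf.\ \cite{Ad}.
Billera and Nevo \cite{BN} checked the nonnegativity for a special family of
nonpolytopal lattices.

Let $\Delta$ be simple in edges. Its nonsimple vertices are {\em in general
position} if every proper $j$-face contains at most $j+1$ of them. We say that
$\Delta$ has {\em scattered singularities} if at least one of the following
holds:
\begin{itemize}
\item[(A)] every face of codimension $c\geq 1$ contains at most
$\max(2,d-2c)$ nonsimple vertices;
\item[(B)] the nonsimple vertices are in general position, and every facet
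contains at most $(d+4)/6$ of them.
\end{itemize}
Condition (A) also implies general position, and infrequent singularities
satisfy it. Neither condition restricts the total number of nonsimple vertices
or their links.

Our main result (theorem \ref{main}) is that {\em Stanley's conjecture holds in
full for every homology polytope with scattered singularities}. Thus convexity
can be dropped from the inequalities of \cite{Tim}, the number of nonsimple
vertices on a facet may grow linearly with $d$, and unimodality can be replaced
by a complete description of the vectors $Gh$. To get examples that are neither
convex nor simple, take a flag triangulation of a homology sphere that is not
simply connected. Choose some vertices at mutual distances at least $3$, turn
the star of each into a single cell, and reverse the order of faces.

We do not settle the conjecture for all homology polytopes simple in edges.
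If each facet contains at most $q$ nonsimple vertices, in arbitrary position,
we prove it in degrees up to $(d-q)/2$ (theorem \ref{partial}).

The outline of the proof is Timorin's: resolve the singularities and find the
kernel of a degenerate Lefschetz operator on the resolution. In place of
positivity we use the idea of Papadakis and Petrotou \cite{PP} to differentiate
the volume of a square in characteristic two. That argument requires generic
parameters, whereas we must keep the facets through each nonsimple vertex
concurrent. Our work consists in showing that the remaining freedom is enough.

\section{Cohomology of homology spheres}

This section collects the algebraic tools. All fields have characteristic two.

Let $\Sigma$ be a simplicial $\F_2$-homology sphere of dimension $d-1$ on a
vertex set $X$. Thus the link of each simplex $\sigma$, the empty one included,
has the $\F_2$-homology of a $(d-1-|\sigma|)$-sphere. Its $h$-vector is defined
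by $\sum h_kt^k=\sum_\sigma(t-1)^{d-|\sigma|}$ and is symmetric. Put
$S=\K[x_i: i\in X]$ and $x_\sigma=\prod_{i\in\sigma}x_i$. The face ring
$\K[\Sigma]$ is the quotient of $S$ by all $x_\sigma$ with
$\sigma\notin\Sigma$.

Take vectors $\bar p_i=(p_{i1},\dots,p_{id})\in\K^d$ that are linearly
independent on every simplex. Then the forms $\theta_j=\sum_i p_{ij}x_i$ make
up a {\em system of parameters} $\theta=(\theta_1,\dots,\theta_d)$. Put
$A(\Sigma)=\K[\Sigma]/(\theta)$, and use the same notation for subcomplexes.
The following facts are standard \cite{St3}, \cite[Section 2]{AH}. We have
$\dim A^k(\Sigma)=h_k(\Sigma)$. There is an isomorphism
$\Vol:A^d(\Sigma)\to\K$ with $\Vol(x_\sigma)=1/\det(\bar p_i)_{i\in\sigma}$ for
all maximal simplices, and the pairing $\Vol(ab)$ is nondegenerate.

If $\St$ is the closed star of a vertex $i$, then $\dim A^k(\St)$ is the number
$h_k$ of the link of $i$, and $\Vol(x_iab)$ is a nondegenerate pairing on
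$A(\St)$. In particular, multiplication by $x_i$ embeds $A^{k-1}(\St)$ into
$A^k(\Sigma)$.

The next statement is the algebraic $g$-theorem \cite{Ad,PP,APP}; see also
\cite{KX}.

\begin{theorem}
\label{HLs}
Let $\K$ be infinite. For $\theta$ and a linear form $L$ in a nonempty Zariski
open set, the map $L:A^k(\Sigma)\to A^{k+1}(\Sigma)$ is injective for all
$k<d/2$.
\end{theorem}

\paragraph{Squares.} For a linear functional $\omega$ on $S^e$ define a linear
functional $\omega^{[2]}$ on $S^{2e}$ as follows. It sends the square of a
monomial $\mu$ to $\omega(\mu)^2$ and all other monomials to zero. For
homogeneous $u\in S$ write $u\omega$ for the functional
$g\mapsto\omega(ug)$. Since squaring is additive,
$$\omega^{[2]}(u^2g)=(u\omega)^{[2]}(g).\eqno{(1)}$$
We view $\Vol$ as a functional on $S^d$. The following is the
Parseval--Rayleigh identity \cite{APP2,KLS,AKOPP}; we include its short proof.

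\begin{lemma}
\label{PR}
For $g\in S^d$ we have $\Vol(g)=\Vol^{[2]}(\theta_1\cdots\theta_d\,g)$.
\end{lemma}

\proof By (1), the right-hand side vanishes on multiples of $\theta_j$. It also
vanishes on monomials whose support is not a simplex. Hence it is proportional
to $\Vol$. Let $\sigma$ be a maximal simplex. The only monomial of degree $d$
whose product with $x_\sigma$ is a square is $x_\sigma$ itself. Its coefficient
in $\theta_1\cdots\theta_d$ is a permanent, which equals
$\det(\bar p_i)_{i\in\sigma}$. So both sides agree on $x_\sigma$. $\Box$

\paragraph{Generic vectors in given subspaces.} Suppose that for each $i\in X$
we are given a subspace $E_i\subset\K_0^{d+1}$ with a basis $\{u_{is}\}$.
Adjoin independent variables $t_{is}$ to $\K_0$, call the resulting field $\K$,
and set
$$p_i=(p_{i0},\dots,p_{id})=\sum_s t_{is}u_{is},\qquad
\theta_j=\sum_i p_{ij}x_i\quad(0\leq j\leq d).$$
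Assume that $\theta=(\theta_1,\dots,\theta_d)$ is a system of parameters. The
remaining form $L=\theta_0$ will be our Lefschetz operator. Call a monomial
$\prod x_i^{m_i}$ {\em independent} if one can pick $m_i$ vectors in each $E_i$
so that all these vectors together are linearly independent.

\begin{lemma}
\label{diff}
Let $a\in A^{k-1}(\Sigma)$, and let $\mu$ be a monomial of degree $d-k+1$.
Suppose that $\mu^2=\kappa\lambda$, where $\lambda$ is an independent monomial
of degree $d+1$. If $\Vol(La^2\kappa)=0$, then $\Vol(a\mu)=0$.
\end{lemma}

\proof Put $\omega=a\Vol$. Lemma \ref{PR} and formula (1) give
$$\omega^{[2]}(\theta_0\theta_1\cdots\theta_d\,\kappa)=0.\eqno{(2)}$$
By multilinearity, the vectors that witness the independence of $\lambda$ can
be taken from the bases $\{u_{is}\}$. Let $Q$ be the set of their $d+1$ indices
$(i,s)$, and $D\ne0$ their determinant. The product $\theta_0\cdots\theta_d$ is
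a form of degree $d+1$ in the variables $t_{is}$, in which $\prod_Q t_{is}$ has
the coefficient $D\lambda$. Apply $\prod_Q\d/\d t_{is}$ to (2). The values of
$\omega^{[2]}$ on monomials are squares, so their derivatives vanish. What
remains is $D\,\omega^{[2]}(\lambda\kappa)=D\,\omega(\mu)^2=0$. $\Box$

\section{The standard resolution}

From now on $\Delta$ is a homology $d$-polytope simple in edges, so all its
faces of positive dimension are simple. Let $N$ be the set of nonsimple
vertices. In this section and the next we assume $N\ne\varnothing$, which
forces $d\geq 3$.

We describe Timorin's standard resolution by its nerve $\Sigma$. The vertex set
$X$ of $\Sigma$ consists of the facets of $\Delta$ and one {\em inserted facet}
$\Gamma_v$ for each $v\in N$. For a simple face $F$, let $\sigma_F$ be the set
of facets of $\Delta$ containing it; $F$ is their intersection, and
$|\sigma_F|=d-\dim F$. The simplices of $\Sigma$ are the sets $\sigma_F$ and the
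sets $\sigma_F\cup\{\Gamma_v\}$ with $F>v$.

Subdivide all the simplices $\sigma_F$ barycentrically and extend this
subdivision conically to the others. The result is the order complex of the
proper part of $\Delta$. Therefore $\Sigma$ is a homology $(d-1)$-sphere. Denote
by $B_v$ and $\St_v$ the link and the closed star of $\Gamma_v$, and abbreviate
$x_{\Gamma_v}$ to $x_v$.

The vertex set $X_v$ of $\St_v$ consists of $\Gamma_v$ and the facets through
$v$. For nonempty $U\subset N$ put $X_U=\bigcap_{v\in U}X_v$. We will use the
fact that $\Delta$ is a lattice through two observations.
\begin{itemize}
\item Every simplex of $\Sigma$ contained in $X_v$ belongs to $\St_v$.
\item If $|U|\geq 2$, then $X_U$ is a simplex, namely $\sigma_F$ for the
smallest face $F$ containing $U$. Each subset $\rho\subset X_U$ corresponds to
a face of codimension $|\rho|$ containing $U$.
\end{itemize}

The following computation is essentially that of \cite{Tim}.

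\begin{lemma}
\label{hcalc}
For $k\leq d/2$,
$$Gh_k(\Delta)=h_{d-k}(\Delta)=h_k(\Sigma)-\sum_{v\in N}h_{k-1}(B_v).$$
\end{lemma}

\proof The generating functions of $Gh(\Delta)$ and $h(\Delta)$ differ by
$\sum_v(G_{[v,\Delta]}-1)$, which has degree less than $d/2$. Hence
$Gh_k=Gh_{d-k}=h_{d-k}$. The list of simplices of $\Sigma$ shows that
$h_j(\Sigma)=h_j(\Delta)+\sum_v h_j(B_v)$ for $j>0$. Take $j=d-k$ and use the
symmetry of $h(\Sigma)$ and $h(B_v)$. $\Box$

\paragraph{Two realizations.} We apply the construction of section 1 to two
families of subspaces $E_i$. Let $\F$ be the algebraic closure of $\F_2$. In
the {\em free realization}, $\K_0=\F$ and $E_i=\F^{d+1}$. Here $\theta$ is a
system of parameters, and all monomials of degree $d+1$ are independent.

The {\em flat realization} is defined when the nonsimple vertices are in
general position. For each $v\in N$ take a covector
$\xi_v=(\xi_{v0},\dots,\xi_{vd})$ of independent variables. Let $\K_0$ be the
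field that they generate over $\F$, and put
$$E_i=\{u\in\K_0^{d+1}:\ \xi_v(u)=0\ \mbox{ whenever }\ i\in X_v\}.$$
One should think of $\xi_v$ as the homogeneous coordinates of the point $v$,
and of $p_i$ as the equation of a facet.

The field $\K$ has a geometric description. Let $Y$ be the variety over $\F$ of
all collections $(\xi_v,p_i)$ such that $\xi_v(p_i)=0$ for $i\in X_v$, and such
that for each $i$ the covectors $\xi_v$ with $i\in X_v$ are linearly
independent. There are at most $d$ such covectors. So $Y$ is a vector bundle
over a nonempty open subset of an affine space. It is smooth and irreducible,
and $\K$ is its field of rational functions. Consequently, the flat realization
satisfies any condition that holds on a nonempty open subset of $Y$.

\begin{lemma}
\label{hall}
Let $\lambda=\prod x_i^{m_i}$ have degree at most $d+1$, and write
$m(X_U)=\sum_{i\in X_U}m_i$. Suppose that
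$$m(X_U)+|U|\leq d+1\eqno{(3)}$$
for all nonempty $U\subset N$ with $m(X_U)>0$. Then $\lambda$ is independent in
the flat realization.
\end{lemma}

\proof Consider the collections $(\xi_v)$ such that, for each $i$ with $m_i>0$,
the covectors $\xi_v$ with $i\in X_v$ are linearly independent. They form an
open set over which these $E_i$ are vector bundles. On this set the
independence of $\lambda$ is an open condition, so one example suffices.

Assign to each $i$ a set of $m_i$ coordinate vectors, these sets being disjoint.
Let $\xi_v$ vanish on the vectors assigned to the elements of $X_v$, and let its
other entries be generic. Fix $i$ with $m_i>0$. If $i\in X_U$, then the matrix
with rows $\xi_v$, $v\in U$, has $d+1-m(X_U)\geq|U|$ nonzero columns. By Hall's
marriage theorem, the covectors $\xi_v$ with $i\in X_v$ are linearly
independent. Finally, each $E_i$ contains the coordinate vectors assigned to
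$i$. $\Box$

For $\lambda$ of degree $d+1$, inequality (3) says that at least $|U|$ factors
of $\lambda$, counted with multiplicity, lie outside $X_U$.

\begin{lemma}
\label{flat}
In the flat realization $\theta$ is a system of parameters, and $Lx_v=0$ in
$A(\Sigma)$ for all $v\in N$.
\end{lemma}

\proof For a simplex $\sigma$, the monomial $x_\sigma$ satisfies (3). When
$|U|=1$ this is because $|\sigma|\leq d$, and when $|U|\geq2$ it is the general
position. Hence the vectors $p_i$ are linearly independent on every simplex.
The group $GL_{d+1}$ acts on $Y$, and after a general change of coordinates
these vectors stay independent when the zeroth coordinate is deleted. This is
an open condition, so the first claim follows.

The form $\sum_j\xi_{vj}\theta_j=\sum_i\xi_v(p_i)x_i$ involves only variables
outside $X_v$. Its product with $x_v$ is therefore zero in $\K[\Sigma]$. In
$A(\Sigma)$ this reads $\xi_{v0}Lx_v=0$. $\Box$

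\begin{lemma}
\label{local}
In both realizations, the map $x_v:A^{k-1}(\St_v)\to A^k(\St_v)$ is injective
for $k\leq d/2$.
\end{lemma}

\proof The statement depends only on the vectors $\bar p_i$, $i\in X_v$. Suppose
that they are generic, and change coordinates so that
$\bar p_{\Gamma_v}=(0,\dots,0,1)$. Then $A(\St_v)$ is the quotient of $\K[B_v]$
by $d-1$ generic forms, and $\theta_d=0$ expresses $x_v$ as one more generic
form. So theorem \ref{HLs} for $B_v$ applies. This settles the free
realization.

For the flat one it is enough to show that the map $Y\to(\F^d)^{X_v}$ given by
the vectors $\bar p_i$ is dominant. We check that its differential is onto at a
point where $\xi_{v0}\ne0$ and the $p_i$ are independent on every simplex. The
tangent space of $Y$ is given by the equations
$$\xi_w(\dot p_i)+\dot\xi_w(p_i)=0,\qquad w\in N,\ i\in X_w.$$
Set $\dot\xi_v=0$ and prescribe arbitrary $\dot p_i\in\ker\xi_v\cong\F^d$ for
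$i\in X_v$. For $w\ne v$ the set $X_v\cap X_w$ is a simplex, so the equations
with $i\in X_v\cap X_w$ can be solved for $\dot\xi_w$. After that, for each
$i\notin X_v$, the equations can be solved for $\dot p_i$, since the covectors
$\xi_w$ that occur in them are independent. $\Box$

Let $I\subset A(\Sigma)$ be the ideal generated by all $x_v$, $v\in N$.

\begin{proposition}
\label{ideal}
Let $k\leq d/2$. In both realizations,
$\dim A^k(\Sigma)/I^k=Gh_k(\Delta)$, and no nonzero element of $I^k$ is
annihilated by all the $x_v$.
\end{proposition}

\proof Suppose that $\sum x_wb_w\in I^k$ is annihilated by $x_v$. Since
$x_vx_w=0$ for $w\ne v$, we get $x_v^2b_v=0$ in $A(\Sigma)$, that is,
$x_vb_v=0$ in $A(\St_v)$. By lemma \ref{local}, $b_v=0$ in $A(\St_v)$. This
proves the second claim. It also shows that
$I^k\cong\bigoplus_vA^{k-1}(\St_v)$, and lemma \ref{hcalc} gives the first one.
$\Box$

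\section{Polytopes with scattered singularities}

We now compute the kernel of $L$. Fix $k$ with $1\leq k\leq d/2$ and put
$e=d-k+1$, so that $\lceil d/2\rceil+1\leq e\leq d$. Let $q\geq1$ be the largest
number of nonsimple vertices on a facet. Each $i\in X$ lies in at most $q$ of
the sets $X_v$.

\paragraph{Local stresses.} The three lemmas of this paragraph hold in both
realizations. Let $R$ be the polynomial ring $S/(\theta)$. In the spirit of
\cite{Lee}, a linear functional on $R^m$ is called a {\em stress} of degree $m$.
Let $J_v\subset R$ be the ideal generated by the variables outside $X_v$. For
$v\ne w$ the vectors $\bar p_i$, $i\in X_v\cap X_w$, are independent, so
$J_v+J_w$ is the maximal homogeneous ideal $R^+$. Let $T_v^m$ be the space of
stresses of degree $m$ that vanish on $J_v$. A stress is {\em local} if it lies
in $\sum_vT^m_v$.

\begin{lemma}
\label{toI}
If $a\in A^{k-1}(\Sigma)$ and the stress $a\Vol$ is local, then $a\in I$.
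\end{lemma}

\proof Write $a\Vol=\sum\omega_v$ with $\omega_v\in T_v^e$. Let $\mu$ be a
monomial whose support lies in $X_v$ and is not a simplex. This support lies in
no other $X_w$, because $X_v\cap X_w$ is a simplex. Hence
$\omega_v(\mu)=\Vol(a\mu)=0$. Thus $\omega_v$ is a functional on $A^e(\St_v)$,
and so $\omega_v=x_vb_v\Vol$ for some $b_v$. By duality, $a=\sum x_vb_v$.
$\Box$

\begin{lemma}
\label{prod}
Let $U\subset N$. A stress of degree at least $|U|$ that vanishes on
$\prod_{v\in U}J_v$ is local.
\end{lemma}

\proof For ideals generated by linear forms, Conca and Herzog
\cite[Section 3]{CH} proved that
$$\prod_{v\in U}J_v=\bigcap_{\varnothing\ne U'\subset U}
\Bigl(\sum_{v\in U'}J_v\Bigr)^{|U'|}.$$
In our case the terms with $|U'|\geq2$ are powers of $R^+$. So the product
coincides with $\bigcap_{v\in U}J_v$ in degrees $\geq|U|$. It remains to pass to
annihilators. $\Box$

\begin{lemma}
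\label{lift}
Let $\omega$ be a stress of degree $m\geq q+2$. If all the stresses $x_i\omega$
are local, then so is $\omega$.
\end{lemma}

\proof We first show that the sum $\sum_vT_v^n$ is direct for $n\geq q$. Suppose
that $\sum\omega_w=0$ and $\omega_v\ne0$. Choose $i$ with $x_i\omega_v\ne0$.
Then $i\in X_v$, and $x_i$ kills $\omega_w$ for all but at most $q-1$ of the
vertices $w\ne v$. Treat these vertices one at a time. Since $J_v+J_w=R^+$, we
can multiply by a variable outside $X_w$ and keep the $v$-term nonzero. After
at most $q$ multiplications in all, only the $v$-term survives, a
contradiction.

Hence for $y\in R^1$ there is a unique decomposition
$y\omega=\sum_v\omega_{v,y}$ with $\omega_{v,y}\in T_v^{m-1}$, and it is linear
in $y$. Directness in degree $m-2$ gives $z\omega_{v,y}=y\omega_{v,z}$. Thus the
multilinear function $\omega_{v,y_1}(y_2\cdots y_m)$ is symmetric, and defines a
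stress $\omega_v$ of degree $m$. This function vanishes when $y_2\in J_v$, so
$\omega_v\in T^m_v$. By construction $\omega=\sum\omega_v$. $\Box$

\paragraph{The kernel of the Lefschetz operator.} The next theorem is the
nonconvex counterpart of the kernel theorem of \cite{Tim}.

\begin{theorem}
\label{ker}
Let $\Delta$ have scattered singularities. In the flat realization, the kernel
of $L:A^{k-1}(\Sigma)\to A^k(\Sigma)$ equals $I^{k-1}$ for $1\leq k\leq d/2$.
\end{theorem}

\proof Lemma \ref{flat} shows that $LI=0$. Conversely, let $La=0$, and put
$\omega=a\Vol$. By lemmas \ref{diff} and \ref{hall},
\begin{itemize}
\item[$(*)$] $\omega(\mu)=0$ for every monomial $\mu$ of degree $e$ whose square
is divisible by a monomial $\lambda$ of degree $d+1$ satisfying (3).
\end{itemize}
We will deduce that $\omega$ is local. Lemma \ref{toI} then completes the proof.

\medskip
{\em Case} (A). If $|U|\geq3$ and $\varnothing\ne\rho\subset X_U$, then
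$2|\rho|+|U|\leq d$. Since $e\geq\lceil d/2\rceil+1\geq3$, it follows that
$$|X_U|\leq e-3\quad\mbox{ whenever }\ |U|\geq 3.\eqno{(4)}$$

Let $Z=\bigcup_v\St_v$. We claim that $\omega(x_\sigma)=0$ for every simplex
$\sigma\notin Z$ with $e$ vertices. Such a simplex lies in no $X_v$. Call
$i\in\sigma$ {\em critical} if $\sigma\setminus\{i\}$ lies in two of the sets
$X_v$; neither of them can contain $i$. If $i$ and $i'$ were distinct critical
elements, then $\sigma\setminus\{i,i'\}$ would lie in four different sets $X_v$,
contrary to (4). So there is at most one critical element.

As $e<d+1\leq2e$, we can choose exponents $m_i\in\{1,2\}$, $i\in\sigma$, with
sum $d+1$ and with $m_i=2$ at the critical element, if there is one. Let us
check (3) for $\lambda=\prod x_i^{m_i}$. If $|U|=1$, some element of $\sigma$ is
outside $X_U$. If $|U|=2$, then $\sigma\setminus X_U$ either has two or more
elements or consists of the critical one. If $|U|\geq3$ and $m(X_U)>0$, then
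$m(X_U)\leq2|\sigma\cap X_U|\leq d-|U|$. The claim now follows from $(*)$.

Write $H_j(M)$ for the Koszul homology of a graded $S$-module $M$ with respect
to $\theta$. For a simplex $\sigma$ put $\K[\sigma]=S/(x_i:i\notin\sigma)$.
After a linear change of the parameters, $|\sigma|$ of them act on $\K[\sigma]$
as the variables and the others as zero. Hence $H_j(\K[\sigma])$ is concentrated
in degree $j$, and $H_j(x_\sigma\K[\sigma])$ in degree $|\sigma|+j$.

Filter the kernel of $\K[\Sigma]\to\K[Z]$ by the size of the support of
monomials. The quotients are direct sums of modules $x_\sigma\K[\sigma]$ with
$\sigma\notin Z$. So, modulo $\theta$, the degree $e$ part of this kernel is
spanned by the monomials $x_\sigma$ considered in the claim. Therefore $\omega$
is a functional on $A^e(Z)$.

Consider the map
$$\bigoplus_{v\in N}\K[\St_v]\longrightarrow
M=\bigoplus_{\{v,w\}\subset N,\ v\ne w}\K[X_v\cap X_w]$$
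that takes differences of restrictions. Let $C$ be its image and $C'$ its
cokernel. In a multidegree whose support lies in $r\geq1$ of the stars, this is
the coboundary map of the complete graph on $r$ vertices. It has a
one-dimensional kernel, and is onto when $r\leq2$. Thus the kernel of our map is
$\K[Z]$, and by (4) the module $C'$ has a filtration with quotients
$x_\sigma\K[\sigma]$, $|\sigma|\leq e-3$. In the exact sequence
$$H_2(C')\to H_1(C)\to H_1(M)$$
both outer terms vanish in degree $e$. Then so does $H_1(C)$, and the map
$A^e(Z)\to\bigoplus_vA^e(\St_v)$ is injective. Extending $\omega$ to the direct
sum, we see that it is local.

\medskip
{\em Case} (B). We may assume that $q\geq3$, since otherwise (A) holds. The
inequality $q\leq(d+4)/6$ gives $e-q\geq2q-1$ and $4q-1\leq d+1$.

Let $\nu$ be any monomial of degree $q$. Let $W$ be the set of $v\in N$ such
that more than $q/2$ factors of $\nu$, counted with multiplicity, lie in $X_v$.
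Each factor lies in at most $q$ sets $X_v$, whence $|W|\leq2q-1\leq e-q$.

We claim that $\nu\omega$ vanishes on $\prod_{v\in W}J_v$. Choose
$i(v)\notin X_v$ for each $v\in W$ and put $\pi=\prod_{v\in W}x_{i(v)}$. We need
$\omega(\mu)=0$ for every monomial $\mu$ of degree $e$ divisible by $\nu\pi$.
Since $\deg(\nu^2\pi)\leq4q-1\leq d+1\leq2e$, there is a monomial $\lambda$ of
degree $d+1$ that is divisible by $\nu^2\pi$ and divides $\mu^2$.

To check (3) for $\lambda$, take $U$ with $X_U\ne\varnothing$; then $|U|\leq q$.
If $U\subset W$, then the $|U|$ factors $x_{i(v)}$, $v\in U$, lie outside $X_U$.
Otherwise $U$ contains some $v\notin W$, and at least $q$ factors of $\nu^2$ lie
outside $X_v\supset X_U$. So $(*)$ applies, and the claim is proved.

By lemma \ref{prod}, the stress $\nu\omega$ is local for all monomials $\nu$ of
degree $q$. As $e-q+1\geq2q\geq q+2$, lemma \ref{lift} gives the same for
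monomials of degrees $q-1,\dots,0$ in turn. Hence $\omega$ is local. $\Box$

\paragraph{Singularities in arbitrary position.} Away from the middle degree the
free realization is sufficient.

\begin{proposition}
\label{free}
Let $1\leq k\leq(d-q)/2$. In the free realization, if $a\in A^{k-1}(\Sigma)$ and
$La\in I$, then $a\in I$.
\end{proposition}

\proof Put $\omega=a\Vol$. Fix $i\in X$, and let $U$ be the set of $v$ with
$i\in X_v$. Choose $i(v)\notin X_v$ for $v\in U$. The monomial
$\pi=x_i\prod_{v\in U}x_{i(v)}$ has its support in no $X_v$, so $\pi I=0$. Its
degree is at most $q+1\leq d-2k+1$.

If a monomial $\mu$ of degree $e$ is divisible by $\pi$, choose a monomial
$\kappa$ of degree $d-2k+1$ that is divisible by $\pi$ and divides $\mu$. Then
$La^2\kappa=0$, and $\mu^2/\kappa$ has degree $d+1$. Lemma \ref{diff} gives
$\omega(\mu)=0$. Thus $x_i\omega$ vanishes on $\prod_{v\in U}J_v$. Since
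$e\geq q+2$, lemmas \ref{prod}, \ref{lift} and \ref{toI} apply in succession.
$\Box$

\section{Consequences for the generalized $h$-vector}

The algebra $A(\Sigma)/I$ now plays the part that the lower half of the
intersection cohomology plays for a convex polytope.

\begin{theorem}
\label{main}
Let $\Delta$ be a homology $d$-polytope simple in edges with scattered
singularities. Then $Gg_0(\Delta),\dots,Gg_{\lfloor d/2\rfloor}(\Delta)$ is an
$M$-sequence. In particular,
$$Gh_0(\Delta)\leq Gh_1(\Delta)\leq\cdots\leq Gh_{\lfloor d/2\rfloor}(\Delta),$$
$$h_{\lceil d/2\rceil}(\Delta)\geq h_{\lceil d/2\rceil+1}(\Delta)\geq\cdots
\geq h_d(\Delta).$$
Conversely, every $M$-sequence of this length comes from such a $\Delta$.
\end{theorem}

\proof If $\Delta$ is simple, apply theorem \ref{HLs} to its nerve. Otherwise
take the flat realization, and let $1\leq k\leq d/2$. Suppose that
$a\in A^{k-1}(\Sigma)$ and $La\in I$. By lemma \ref{flat}, all the $x_v$
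annihilate $La$. Proposition \ref{ideal} gives $La=0$, and theorem \ref{ker}
gives $a\in I$. Hence the map
$$L:A^{k-1}(\Sigma)/I^{k-1}\longrightarrow A^k(\Sigma)/I^k$$
is injective. By proposition \ref{ideal}, its cokernel has dimension
$Gg_k(\Delta)$. These cokernels are the graded components of
$A(\Sigma)/(I+(L))$, an algebra generated in degree one. Truncating it above
degree $d/2$ proves the first assertion. The inequalities for $h(\Delta)$
follow from lemma \ref{hcalc}.

By the theorem of Billera and Lee \cite{BiL}, every $M$-sequence of this length
is realized by a simple convex $d$-polytope, which satisfies (A). $\Box$

The same argument, with proposition \ref{free} in place of theorem \ref{ker},
proves the following.

\begin{theorem}
\label{partial}
Let $\Delta$ be a homology $d$-polytope simple in edges whose facets contain at
most $q$ nonsimple vertices each. Then the numbers $Gg_k(\Delta)$,
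$0\leq k\leq(d-q)/2$, form an $M$-sequence.
\end{theorem}

We do not know whether theorem \ref{main} holds for all homology polytopes
simple in edges. General position is the limit of our flat realization: if a
proper $j$-face $F$ contains more than $j+1$ nonsimple vertices, then the
vectors $p_i$, $i\in\sigma_F$, are forced to be linearly dependent.

\end{document}
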